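\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rd}{{\rm d}}
\newcommand{\bn}{{\bf n}}
\newcommand{\intI}{\int_{\cal I}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Field-space curvature in the tidal Love numbers\\[2mm] of black holes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}
\hrule \vspace{0.2cm}
\centerline{\small\bf Abstract}
{\small\noindent
Non-linear sigma models have been argued to give black holes vanishing scalar Love numbers at every order in perturbation theory. We show that this is false in general, and determine its range of validity for static tides with finitely many multipoles on a Schwarzschild background. The response vanishes for all tides if and only if the target space is flat to infinite order at the background value of the field. Otherwise, the first non-zero derivative of its curvature fixes the leading Love numbers, which we give for all multipoles. Axisymmetric tides, and tides along a single direction in field space, induce no response at any order in any model. For a generic target space we prove that they are the only tides with this property.}
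\vspace{0.3cm}
\hrule

\section{Introduction}

Each member of a compact binary is deformed by the field of its companion, and the deformation leaves an imprint on the gravitational waves emitted in the late inspiral~\cite{FH}. For slowly varying fields the effect is parametrized by the tidal Love numbers, which relate the induced multipole moments to the applied ones.

For a Schwarzschild black hole in four dimensions the linear static Love numbers are zero~\cite{BP,DN,KS,Hui}. In General Relativity this remains true at quadratic order~\cite{Riva,Iteanu}, and at all orders for static axisymmetric tides~\cite{Gurlebeck,CS,KR}, with extensions to rotating black holes~\cite{GKR,BAL}. A symmetry argument suggested that it might hold for all static tides~\cite{PMP1}. Recently, however, Bucciotti found a cubic response to a non-axisymmetric octupole~\cite{Bucciotti}, and further cubic couplings were obtained by Zhang~\cite{Zhang} and by Parra-Martinez and Podo~\cite{PMP2}. Zhang also showed that the mixed response to a quadrupole and an octupole vanishes only if they share an axis, and that an extremal charged horizon with a non-zero quadrupole is smooth only for coaxial tides. This raises the question of exactly which interactions, and which tides, leave a Schwarzschild black hole unpolarized at every order.

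The natural scalar setting for this question is the non-linear sigma model, which shares with gravity a two-derivative action with arbitrarily many fields. De Luca, Khoury and Wong argued that its static solutions never develop a decaying tail, whatever the target metric~\cite{DKW}. In this paper we show that this statement fails, and we replace it with an all-order classification. The results fall into three groups:
\begin{itemize}
\item {\bf Target spaces.} All tides are free of tails if and only if the curvature of the target vanishes, with all its derivatives, at the background point. If $\nabla^kR$ is the first non-zero derivative, Love numbers appear at order $k+3$ in the tide. We give them for all multipoles as the integral of a polynomial.

\item {\bf Tides.} Axisymmetric tides, and tides along one direction in field space, have no tail for any target. {\it For a generic target every other tide induces a response at some finite order}, for any finite number of fields and multipoles. For two fields and any non-zero curvature, the response occurs already at third order, apart from an explicit exceptional family that we leave undecided at that order.

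\item {\bf Logarithms and tails.} A first logarithm at order $\nu$ forces negative powers of the Schwarzschild radial coordinate by order $2\nu-1$. The criterion of Ref.~\cite{DKW} and the worldline definition of the Love numbers therefore agree on whether a response exists.
\end{itemize}

Several ingredients come from earlier work. The resonance that generates the logarithm has been studied for gravity in Refs.~\cite{Iteanu,Bucciotti,Zhang,BuPa}, and we use the matching argument of Refs.~\cite{PMP1,Bucciotti}. Restricting harmonics to the complex null cone, and examining the first multipole that departs from an axis, are devices used in Ref.~\cite{Zhang}. That logarithms can source tails was observed for examples with a potential in Ref.~\cite{DKW}. We are not aware of an earlier all-order classification of the tides that leave a non-extremal black hole unpolarized.

Section~\ref{sec:review} recalls the linear problem and the worldline description. Section~\ref{sec:form} sets up the perturbation theory, and Sec.~\ref{sec:ex} gives explicit counterexamples. The classification is stated and proved in Sec.~\ref{sec:main}, and Sec.~\ref{sec:concl} contains our conclusions. Two Appendices supply the longer arguments.

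\section{Brief review of scalar Love numbers}
\label{sec:review}

\subsection{Linear response}

As in Ref.~\cite{DKW}, we consider static test fields on a Schwarzschild background of radius $r_h=2GM$. We use the coordinate $x=2r/r_h-1$, and write $\bn$ for a point of the unit sphere. For static fields $r^2\Box=L$ and $r^2\partial_\mu f\partial^\mu g=\br fg$, where
\be
L=\partial_x(x^2-1)\partial_x+\nabla_S^2\,,\qquad
\br fg=(x^2-1)\,\partial_xf\,\partial_xg+\nabla_Sf\cdot\nabla_Sg\,.
\ee
The solutions of $L\phi=0$ are the growing modes $P_\ell(x)Y_{\ell m}$ and the decaying modes $Q_\ell(x)Y_{\ell m}$, with
\be
Q_\ell(x)=\tfrac12P_\ell(x)\log\frac{x+1}{x-1}+\text{polynomial}\,.
\label{Q}
\ee
The decaying modes diverge at the horizon $x=1$, so the linear Love numbers vanish.

We call a function {\it polynomial} if it is a finite combination of the products $P_k(x)Y_{\ell m}(\bn)$. These diagonalize $L$, with eigenvalue $k(k+1)-\ell(\ell+1)$, and are orthogonal with respect to $\intI\equiv\int_{-1}^1\rd x\int\rd\Omega$. We denote by $\Pi$ the orthogonal projection on the kernel of $L$, that is, on the terms with $k=\ell$. For polynomial functions,
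\be
L(fg)=fLg+gLf+2\br fg\,,\qquad \intI\br fg=-\intI fLg\,,\qquad \Pi Lf=0\,.
\label{ids}
\ee

\subsection{Worldline description}
\label{sec:eft}

At large distances the black hole is described by a point mass with an additional action $\int\rd t\,{\cal W}$, where ${\cal W}$ is a function of the tidal moments. Its coefficients are the Love numbers~\cite{GR,Hui}.

The effect of ${\cal W}$ can be separated from the bulk non-linearities as follows~\cite{PMP1,Bucciotti}. A static two-derivative scalar action depends on the background only through the three-metric $\rd R^2+(R^2-G^2M^2)\rd\Omega^2$, where $R=GMx$. This metric is even in $M$, and so is its continuation in dimensional regularization~\cite{KS,PMP1}. For ${\cal W}=0$, a term built from applied multipoles $\ell_i$ therefore has parity $(-1)^{\sum\ell_i}$ in both $x$ and $\bn$. The large-distance field is then even under
\be
(x,\bn)\to(-x,-\bn)\,,\qquad \log x^2\ \text{fixed}\,.
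\label{refl}
\ee
Decaying modes are odd. The first odd term $\sum_\ell Q_\ell(x)b_\ell(\bn)$ in the black hole solution, with $b_\ell$ a harmonic of degree $\ell$, must thus be produced by ${\cal W}$. If the applied field is $\sum_\ell P_\ell(x)a_\ell(\bn)$, Green's identity and the Wronskian $(x^2-1)(P_\ell Q_\ell'-Q_\ell P_\ell')=-1$ give
\be
\delta{\cal W}=\frac{r_h}{2}\sum_\ell\int\rd\Omega\;b_\ell\cdot\delta a_\ell\,.
\label{match}
\ee
We use this matching to interpret our results. The proofs do not depend on it.

\section{Resonances in the tidal Love numbers: Formalism}
\label{sec:form}

\subsection{Perturbative expansion}

The action $S=-\frac12\int\rd^4x\sqrt{-g}\,G_{IJ}(\phi)\partial_\mu\phi^I\partial^\mu\phi^J$, with $G_{IJ}$ smooth and positive definite, gives the static equation
\be
L\phi^I+\Gamma^I_{JK}(\phi)\br{\phi^J}{\phi^K}=0\,.
\label{eom}
\ee
We use Riemann normal coordinates around the background value $\phi=0$, so that
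\be
G_{IJ}=\delta_{IJ}+\sum_{m\ge2}h^{(m)}_{IJ}(\phi)\,,\qquad h^{(m)}_{IJ}(\phi)\,\phi^J=0\,,
\label{normal}
\ee
with $h^{(m)}$ homogeneous of degree $m$. The second relation is the Gauss lemma, and it is the only constraint on the symmetric tensors $h^{(m)}$.

A {\it tide} is a real finite sum $\psi^I=\sum_{\ell\ge1}P_\ell(x)a^I_\ell(\bn)$. We look for a formal series $\phi=\epsilon\psi+\sum_{j\ge2}\epsilon^j\phi^{(j)}$ whose terms contain finitely many harmonics and are regular at the horizon. At each order
\be
L\phi^{(j)}=S^{(j)}\,,
\ee
where $S^{(j)}$ is built from lower orders. Whenever $\phi^{(j)}$ is polynomial we fix the homogeneous solution by $\Pi\phi^{(j)}=0$, so that no further tide is applied. Following Ref.~\cite{DKW}, a {\it tail} is a negative power of $r$, possibly multiplied by logarithms, in the large-$r$ expansion of some $\phi^{(j)}$. A tide is {\it tail-free} if there is none at any order.

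\subsection{Resonances, logarithms and tails}

If all lower orders are polynomial, so is $S^{(j)}$. When $\Pi S^{(j)}=0$ we divide by the eigenvalues of $L$ and obtain a polynomial $\phi^{(j)}$. We say that the tide {\it resonates at order} $\nu$ if $\nu$ is the first order at which
\be
\Pi S^{(\nu)}=\sum_\ell(2\ell+1)P_\ell(x)\,b_\ell(\bn)\neq0\,.
\ee
To solve the equation in this case, note that
\be
L\Big(P_\ell\, b_\ell\log\frac{x+1}2\Big)=\big[P_\ell+2(x-1)P_\ell'\big]b_\ell\,.
\ee
The bracket equals $(2\ell+1)P_\ell$ plus terms of lower degree, which are not resonant. The regular solution is therefore
\be
\phi^{(\nu)}=\sum_\ell P_\ell(x)\,b_\ell(\bn)\log\frac r{r_h}+\text{polynomial}\,.
\label{logsol}
\ee
The lower orders and $S^{(\nu)}$ are even under~\eqref{refl}, so the odd part of $\phi^{(\nu)}$ solves the homogeneous equation. By Eq.~\eqref{Q} it equals $\sum_\ell Q_\ell b_\ell$. A resonance is thus a non-zero Love response in the sense of Sec.~\ref{sec:eft}.

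Equation~\eqref{logsol} contains no negative powers of $r$. They cannot, however, be avoided at higher orders.

\begin{proposition}\label{prop:tail}
A tide is tail-free if and only if it never resonates. If it resonates at order $\nu$, a tail appears at order at most $2\nu-1$, whichever regular homogeneous solutions are added from order $\nu$ onwards.
\end{proposition}

The proof, in Appendix~\ref{app:tail}, compares a conserved flux at $r=r_h$ and at $r=0$.

\subsection{The leading Love numbers}

The tensor $h=h^{(m)}$ first enters the source at order $m+1$, through the term
\be
S_K[h]=-\Big(\partial_Ih_{JK}-\tfrac12\partial_Kh_{IJ}\Big)(\psi)\,\br{\psi^I}{\psi^J}\,.
\ee
This is a gradient. For any $\delta\psi\in\ker L$, one integration by parts gives
\be
\intI\delta\psi\cdot S[h]=\delta{\cal V}_h\,,\qquad
{\cal V}_h(\psi)\equiv\frac12\intI h_{IJ}(\psi)\br{\psi^I}{\psi^J}\,.
\label{V}
\ee
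Hence $\Pi S[h]=0$ if and only if $\psi$ is a stationary point of ${\cal V}_h$ on $\ker L$. Since ${\cal V}_h$ is homogeneous, ${\cal V}_h(\psi)\neq0$ implies $\Pi S[h]\neq0$.

Let $\nabla^kR$, with $k\ge0$, be the first non-zero covariant derivative of the target Riemann tensor at $\phi=0$. By the standard normal-coordinate expansion, the first non-zero term in Eq.~\eqref{normal} is
\be
h^{(k+2)}_{IJ}=-\frac{2(k+1)}{(k+3)!}\,\nabla_{M_1}\!\cdots\nabla_{M_k}R_{IKJL}\;\phi^K\phi^L\phi^{M_1}\cdots\phi^{M_k}\,.
\ee
The source then vanishes below order $k+3$, and $S^{(k+3)}=S[h^{(k+2)}]$. Equations~\eqref{match} and~\eqref{V} give ${\cal W}=\frac{r_h}4{\cal V}_h$ at this order, that is,
\be
\boxed{\;{\cal W}=-\frac{r_h}{4}\,\frac{k+1}{(k+3)!}\,\nabla_{M_1}\!\cdots\nabla_{M_k}R_{IKJL}\intI\psi^K\psi^L\psi^{M_1}\cdots\psi^{M_k}\br{\psi^I}{\psi^J}\,,\;}
\label{W}
\ee
where $\epsilon$ has been absorbed in $\psi$. This expression generates the leading Love numbers for all multipoles.

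\section{Resonances in the tidal Love numbers: Examples}
\label{sec:ex}

\subsection{A dipolar tide}

Take a three-dimensional target of constant curvature $K$, for instance the three-sphere of pion physics. The ansatz $\phi^I=w(x)\,n^I$ reduces Eq.~\eqref{eom} to
\be
\big((x^2-1)w'\big)'=\frac{\sin(2\sqrt K\,w)}{\sqrt K}=2w-\frac43Kw^3+\frac4{15}K^2w^5+\dots\,.
\ee
Set $r_h=1$ and $w=\epsilon x+\epsilon^3w_3+\epsilon^5w_5+\dots$, and let $L_1=\partial_x(x^2-1)\partial_x-2$. The cubic source is $-\frac43Kx^3$, and $x^3=\frac25P_3+\frac35P_1$ has a resonant part. Since $L_1(x\log r-1)=3x$, we find
\be
w_3=-\frac{4K}{75}P_3(x)-\frac{4K}{15}\big(x\log r-1\big)\,.
\ee
At fifth order the source $-4Kx^2w_3$ contains $\frac{16}{25}K^2P_1(x)\log r$. Using
\be
L_1\big[x\,{\rm Li}_2(1-r)\big]=-(3x+2)\log r-x\,,
\ee
we obtain $w_5=-\frac{16}{75}K^2x\,{\rm Li}_2(1-r)$ plus a polynomial in $r$ and $\log r$. This is regular at the horizon, and at large $r$
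\be
w_5\supset\frac{16K^2}{75}\left(\frac1{2r}+\frac{1-6\log r}{36r^2}+\dots\right).
\ee
A tail is present, contrary to the statement of Ref.~\cite{DKW}. The example also shows that the bound $2\nu-1$ in Proposition~\ref{prop:tail} is attained.

For a general target and a general dipole, $\psi^I=\frac{r_h}2x\,n^i\partial_i\phi^I$, Eq.~\eqref{W} gives the worldline operator
\be
{\cal W}=-\frac{\pi r_h^5}{720}\,R_{IKJL}\,\partial_i\phi^I\partial_j\phi^K\partial_i\phi^J\partial_j\phi^L\,.
\ee

\subsection{Tides with a single multipole order}

Let $\psi^I=P_\ell(x)a^I(\bn)$. The radial derivative of $\psi$ is parallel to $\psi$ and drops out of Eq.~\eqref{W}, leaving
\be
{\cal W}=-\frac{r_h}{24}\int_{-1}^1\rd x\,P_\ell^4\int\rd\Omega\;R_{IKJL}\,a^Ka^L\,\nabla_Sa^I\cdot\nabla_Sa^J\,.
\label{pure}
\ee
Suppose that the sectional curvatures at $\phi=0$ are all positive, or all negative. Then ${\cal W}$ has the opposite sign, and it vanishes only if $\nabla_Sa$ is everywhere parallel to $a$. In that case the direction of $a$ is constant on an open set, and hence everywhere by analyticity. Every other tide of this form resonates at third order.

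The two-field example of Ref.~\cite{DKW} has $G_{\phi\phi}=1+2\beta\phi$, $G_{\phi\chi}=\alpha\phi\chi$ and $G_{\chi\chi}=1$, with curvature $K=\alpha$ at the origin. No response was found there because both fields were given the same quadrupole. By Eq.~\eqref{pure}, any two linearly independent quadrupoles produce one.

\section{General non-linear sigma model}
\label{sec:main}

The examples can be understood as follows. A single field can be made free by a redefinition. At cubic order this amounts to the fact that, for $u_i\in\ker L$, the sum
\be
u_1\br{u_2}{u_3}+u_2\br{u_3}{u_1}+u_3\br{u_1}{u_2}=\tfrac12L(u_1u_2u_3)
\ee
has no resonant part. The argument of Ref.~\cite{DKW} carries this conclusion over to several fields, for which it would have to hold term by term. It holds only for the symmetrized sum, and the Riemann tensor selects the combinations of mixed symmetry.

To state the general result we need some terminology. A tide is {\it collinear} if $\psi^I=c^Iu$ for a constant vector $c^I$, and {\it axisymmetric} if all its components are invariant under rotations about one common axis. A property holds for a {\it generic} target if it holds whenever the Taylor coefficients of the $h^{(m)}$ avoid the zeros of a certain countable family of non-zero polynomials. This has probability one if the independent coefficients are drawn independently from continuous distributions.

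Finally, suppose that the components of a tide span a two-dimensional space of functions. We can choose a basis $u,v$ whose highest multipoles, of orders $p\le q$, are linearly independent. A real harmonic of degree $\ell$ is determined up to scale by $\ell$ axes, called its Maxwell axes~\cite{Dennis}. We call the pair {\it exceptional} if the two highest multipoles have the same axes, at least two of them distinct, with multiplicities in the ratio $p:q$. This requires $p<q$ and $\gcd(p,q)>1$. It never happens if $q\le3$ or if $q$ is prime.

\begin{theorem}
For a sigma model with any finite number of fields on a Schwarzschild background:
\begin{enumerate}
\item[(i)] Collinear tides and axisymmetric tides are tail-free for every target.
\item[(ii)] If $\nabla^kR$ is the first non-zero derivative of the curvature at $\phi=0$, no tide resonates below order $k+3$, and some quadrupolar tide in two fields resonates at that order. Hence all tides are tail-free if and only if the curvature vanishes to infinite order at $\phi=0$.
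\item[(iii)] For a generic target, a tide is tail-free if and only if it is collinear or axisymmetric.
\item[(iv)] For every target, a tide spanning a plane of non-zero sectional curvature resonates at third order if it is neither axisymmetric nor exceptional.
\end{enumerate}
\end{theorem}

For a connected analytic target, the condition in (ii) means that it is flat. The resonances in (ii) and (iv) involve only the lowest-order source, so they do not depend on the convention $\Pi\phi^{(j)}=0$.

\subsection{Proof: collinear and axisymmetric tides generate no tail}

Straight lines through the origin are geodesics in normal coordinates. A collinear tide therefore solves Eq.~\eqref{eom} exactly.

For axisymmetric functions, with $y=\cos\theta$,
\be
L=\partial_x(x^2-1)\partial_x-\partial_y(y^2-1)\partial_y\,,\qquad
\br fg=(x^2-1)\partial_xf\partial_xg-(y^2-1)\partial_yf\partial_yg\,.
\ee
The tide is a combination of the products $P_\ell(x)P_\ell(y)$, and is symmetric under $x\leftrightarrow y$. If all orders below $j$ are symmetric polynomials, then $S^{(j)}=\sum s_{k\ell}P_k(x)P_\ell(y)$ is antisymmetric. Its diagonal coefficients vanish, so there is no resonance. The coefficients $s_{k\ell}/[k(k+1)-\ell(\ell+1)]$ of $\phi^{(j)}$ are again symmetric, and (i) follows by induction.

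The axisymmetric result extends to rotating and charged black holes. On a subextremal Kerr--Newman background, neutral stationary axisymmetric fields obey the same equation, with $x=(2r-r_+-r_-)/(r_+-r_-)$.

It also has a version at finite amplitude, obtained with the Weyl coordinates used for gravity in Refs.~\cite{GH,Gurlebeck,CS}. Regard $z=xy$ and $\varrho=\sqrt{(x^2-1)(1-y^2)}$ as cylindrical coordinates on flat $\mathbb R^3$. Equation~\eqref{eom} becomes $x^2-y^2$ times the flat harmonic map equation. The horizon becomes the segment $\varrho=0$, $|z|\le1$, and the decaying modes are the fields sourced on it. An axisymmetric solution that is smooth up to $x=1$ is continuous on the segment, and its flat energy $\frac12\int\rd x\,\rd\Omega\,G_{IJ}\br{\phi^I}{\phi^J}$ is locally finite. Cutting off test functions logarithmically in $\varrho$ shows that it is a weak solution across the segment. Continuous weakly harmonic maps are smooth~\cite{Jost}, so the black hole carries no source for $\phi$, however strong the tide.

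\subsection{Proof: every curved target generates a tail}

Let $m=k+2$ and $h=h^{(m)}\neq0$. The source vanishes below order $m+1$, so by Eq.~\eqref{V} it suffices to find a quadrupolar tide with ${\cal V}_h\neq0$.

Choose vectors $a,b$ with $h_{IJ}(a)b^Ib^J\neq0$. Let $Y=P_2(\cos\theta)$, and let $Y_1,\dots,Y_5$ be real orthogonal quadrupoles of equal norm, normalized by $\sum_\mu Y_\mu^2=1$. Then $\sum_\mu Y_\mu\nabla_SY_\mu=0$ and $\sum_\mu|\nabla_SY_\mu|^2=6$. Consider the tides
\be
\psi_\mu=P_2(x)\,(aY+t\,bY_\mu)\,.
\ee
By the Gauss lemma we may subtract any multiple of $\psi_\mu$ from its derivatives in ${\cal V}_h$. This removes the radial derivative. Where $Y\neq0$, it replaces the angular derivative by $t\,bP_2(x)(\nabla_SY_\mu-Y_\mu\nabla_SY/Y)$. With $I_j=\int_{-1}^1P_2^j\,\rd x$, we obtain
\be
{\cal V}_h(\psi_\mu)=\frac{t^2}2\,h_{IJ}(a)b^Ib^J\,I_{m+2}\int\rd\Omega\;Y^{m-2}\,|Y\nabla_SY_\mu-Y_\mu\nabla_SY|^2+{\cal O}(t^3)\,.
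\ee
Summing over $\mu$ turns the square into $6Y^2+|\nabla_SY|^2$. Since $\int Y^{m-2}|\nabla_SY|^2=\frac6{m-1}\int Y^m$,
\be
\sum_\mu{\cal V}_h(\psi_\mu)=\frac{6\pi m}{m-1}\,I_mI_{m+2}\;h_{IJ}(a)b^Ib^J\,t^2+{\cal O}(t^3)\,.
\ee
Products of Legendre polynomials have non-negative Legendre coefficients, and $P_2^2=\frac15+\frac27P_2+\frac{18}{35}P_4$. It follows by induction that $I_j>0$ for all $j\ge2$. For small $t\neq0$, at least one $\psi_\mu$ therefore resonates at order $k+3$, and it has a tail by order $2k+5$. Conversely, if all $h^{(m)}$ vanish, so do all the sources. This proves (ii).

\subsection{Proof: for a generic target all other tides generate a tail}

The main step is the following statement about linear solutions, proved in Appendix~\ref{app:rigid}.

\begin{proposition}\label{prop:rigid}
Let $u,v$ be real single-field tides whose highest multipoles are linearly independent, and which are not axisymmetric about a common axis. Consider the pair of conditions
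\be
\Pi\big(u^n\br vv\big)=0\,,\qquad \Pi\big(v^n\br uu\big)=0\,.
\label{Cn}
\ee
If $u,v$ are not exceptional, there is no $n\ge1$ for which both hold. If they are exceptional, both hold for at most finitely many $n$.
\end{proposition}

To connect these conditions with the target, let $a,b$ be independent linear forms on field space and take
\be
h_{IJ}\,\rd\phi^I\rd\phi^J=(a\cdot\phi)^{m-2}\big[(a\cdot\phi)\,b\cdot\rd\phi-(b\cdot\phi)\,a\cdot\rd\phi\big]^2\,,
\label{htest}
\ee
which obeys the Gauss lemma. Write $u=a\cdot\psi$ and $v=b\cdot\psi$. Since $\br vv=\frac12L(v^2)$, Eq.~\eqref{ids} gives
\be
\intI u^m\br vv=-m\intI u^{m-1}v\br uv=\frac{m(m-1)}2\intI u^{m-2}v^2\br uu\,.
\ee
Expanding the square in Eq.~\eqref{htest}, we find
\be
{\cal V}_h=\frac{m+1}{2(m-1)}\intI u^m\br vv\,.
\ee
Stationarity with respect to $u$ is the first condition in~\eqref{Cn}, with $n=m-1$. Exchanging $a$ and $b$ gives the second.

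On a plane of non-zero sectional curvature, $h^{(2)}$ restricts to a non-zero multiple of~\eqref{htest} with $m=2$, which is symmetric in $a$ and $b$. If a tide in that plane does not resonate at third order, it is stationary in particular under variations within the plane. Both conditions~\eqref{Cn} then hold with $n=1$, and Proposition~\ref{prop:rigid} proves (iv).

For (iii), let $\psi$ be neither collinear nor axisymmetric. A non-constant function has at most one symmetry axis, so the span of the components of $\psi$ contains a pair $u,v$ to which Proposition~\ref{prop:rigid} applies. Consequently the linear map
\be
B_m(\psi):\ h^{(m)}\longmapsto\Pi S[h^{(m)}]
\ee
is non-zero for all sufficiently large $m$.

Now run the perturbative recursion with $S^{(j)}$ replaced by $(1-\Pi)S^{(j)}$, and call $\rho_j=\Pi S^{(j)}$ the discarded terms. A tide is tail-free if and only if all $\rho_j$ vanish. They have the triangular form
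\be
\rho_{m+1}=B_m(\psi)\,h^{(m)}+\text{a polynomial in }\psi,h^{(2)},\dots,h^{(m-1)}\,.
\ee
Fix a maximal multipole $\ell_{\max}$, and let $d$ be the dimension of the corresponding space of tides. For $m_0\ge2$, let ${\cal T}$ be the set of these tides with $B_m(\psi)\neq0$ for $m_0\le m\le m_0+d$. Let ${\cal H}$ be the finite-dimensional space of $(h^{(2)},\dots,h^{(m_0+d)})$.

For each $\psi\in{\cal T}$, the $d+1$ equations $\rho_{m+1}=0$ in this range successively confine $h^{(m)}$ to a proper affine subspace, possibly empty. They therefore cut out a set of codimension at least $d+1$ in ${\cal H}$. The solutions in ${\cal T}\times{\cal H}$ form a semialgebraic set of dimension at most $\dim{\cal H}-1$, and its projection to ${\cal H}$ lies in the zero set of a non-zero polynomial.

There are countably many choices of $(\ell_{\max},m_0)$, and every tide that is neither collinear nor axisymmetric belongs to one of the sets ${\cal T}$. A target that avoids all these zero sets makes every such tide resonate. Together with (i), this proves (iii).

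\section{Conclusions}
\label{sec:concl}

We have studied the static response of a Schwarzschild black hole to the fields of a non-linear sigma model at all orders in the tide. The vanishing of the Love numbers is not a property of these theories: it holds for all tides only when the fields are free to all orders. Curvature in field space generates the worldline couplings~\eqref{W}, and with them a decaying tail. What survives in every model is the absence of a response to collinear and axisymmetric tides, and for a generic model no other tide is protected.

The classification concerns test fields, formal perturbation theory and tides with finitely many multipoles. For a prescribed non-generic target, such as a round sphere, it is not complete. We have not decided the exceptional pairs for such a target, nor the tides that involve both several multipole orders and three or more independent fields. We expect that exceptional pairs also resonate at third order, but we have no proof.

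The method of Appendix~\ref{app:rigid} needs only the highest multipoles of the response. It would be interesting to apply it to General Relativity, and to decide whether every static non-axisymmetric tide polarizes a Schwarzschild black hole at some order.

\appendix

\section{A resonance forces a tail}
\label{app:tail}

Here we prove Proposition~\ref{prop:tail}. Set $r_h=1$ and $\tau=\log r$. Consider polynomials in $\tau$ whose coefficients are holomorphic for $|r|>1$ and have at most a pole at infinity. This class contains $P_\ell$ and $Q_\ell$, and it is closed under products, derivatives and primitives. By variation of parameters it contains all radial functions of all $\phi^{(j)}$. The large-$r$ expansions therefore converge for $r>1$, and an order without a tail is a polynomial in $r$ and $\tau$.

If there is no resonance, all orders are polynomial and there is no tail. Suppose instead that the tide resonates at order $\nu$ and has no tail through order $2\nu-1$. Truncate $\phi$ at that order. The left-hand side $E$ of Eq.~\eqref{eom} is then ${\cal O}(\epsilon^{2\nu})$. This holds with $r$ and $\tau$ treated as independent variables, since they are algebraically independent functions. Define two vector fields along $\phi$,
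\be
\xi=\partial_\tau\phi\big|_r=\epsilon^\nu\sum_\ell P_\ell(x)b_\ell(\bn)+{\cal O}(\epsilon^{\nu+1})\,,\qquad
\eta=\epsilon\,\partial_\epsilon\phi={\cal O}(\epsilon)\,.
\ee
Let $D$ be the target covariant derivative along $\phi$, with $D_r$ the total radial derivative. The covariant linearization of $E$ is the Jacobi operator
\be
J=D_r\,r(r-1)D_r+D_S^2+{\cal R}\,,
\ee
where the curvature term ${\cal R}$ is algebraic and symmetric with respect to $G$. Shifts of $\tau$ commute with the total radial derivative, so $J\xi=D_\tau E$. Likewise $J\eta=\epsilon D_\epsilon E$. Both are ${\cal O}(\epsilon^{2\nu})$.

The flux
\be
\Phi=r(r-1)\int\rd\Omega\,\big[G(\xi,D_r\eta)-G(D_r\xi,\eta)\big]
\ee
obeys $\rd\Phi/\rd r=\int\rd\Omega\,[G(\xi,J\eta)-G(J\xi,\eta)]={\cal O}(\epsilon^{2\nu+1})$, and it vanishes at the horizon. Thus $\Phi={\cal O}(\epsilon^{2\nu+1})$.

Each order of $\Phi$ is a polynomial in $r$ and $\tau$, so we may set $r=0$ at fixed $\tau$. There $r(r-1)D_r$ becomes $-D_\tau$, and $rE$ becomes $-D_\tau\xi$, which is therefore ${\cal O}(\epsilon^{2\nu})$. Using $D_\tau\eta=\epsilon D_\epsilon\xi$ and $P_\ell(-1)^2=1$, we find, up to ${\cal O}(\epsilon^{2\nu+1})$,
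\be
\Phi\big|_{r=0}=-\frac12\,\epsilon\,\partial_\epsilon\int\rd\Omega\;G(\xi,\xi)\Big|_{r=0}
=-\nu\,\epsilon^{2\nu}\sum_\ell\int\rd\Omega\,|b_\ell|^2\,.
\ee
The right-hand side is not zero, which is a contradiction.

\section{The highest multipoles of the resonant source}
\label{app:rigid}

Here we prove Proposition~\ref{prop:rigid}, by imposing the conditions~\eqref{Cn} from the highest multipole downwards.

\subsection{Harmonics on the null cone}

We extend a harmonic of degree $\ell$ to a homogeneous harmonic polynomial on $\mathbb C^3$, and write $\nabla$ for the flat gradient. The {\it symbol} of a homogeneous polynomial is its value on the null vector
\be
X(\zeta)=\Big(\frac{1-\zeta^2}2,\,-i\,\frac{1+\zeta^2}2,\,\zeta\Big)\,,\qquad X(\zeta)\cdot X(\zeta')=-\tfrac12(\zeta-\zeta')^2\,.
\ee
This identifies harmonics of degree $\ell$ with polynomials in $\zeta$ of degree at most $2\ell$. If $\hat P_\ell$ is the monic Legendre polynomial, the zonal harmonic $\hat P_\ell(\cos\theta)$ has symbol $\zeta^\ell$. The powers of $W=X_1+iX_2$ have symbol $1$. For a real harmonic, the $2\ell$ roots on the Riemann sphere come in antipodal pairs $\zeta,-1/\bar\zeta$, which are its Maxwell axes~\cite{Dennis}. In particular, no root has multiplicity greater than $\ell$.

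Define
\be
e_a=\frac1{2a-1}\,,\qquad d_{ab}=\frac{ab}2(e_a+e_b)\,.
\ee
If $H_1,H_2$ have degrees $a,b$ and symbols $f,g$, the symbol of $\nabla H_1\cdot\nabla H_2$ is
\be
(f,g)=f'g'-b\,e_af''g-a\,e_bfg''\,.
\label{transv}
\ee
It suffices to check this for $H_i=(X(\zeta_i)\cdot X)^{\ell_i}$, since such harmonics span. For them both sides equal $-2ab\,fg\,[(\zeta-\zeta_1)^{-1}-(\zeta-\zeta_2)^{-1}]^2$. For arbitrary functions $F$ and $U$, Eq.~\eqref{transv} gives
\be
(F^aU,F^b)=F^{a+b-2}\Big[d_{ab}\,(F'^2-2FF'')\,U-b\,e_a\,(F\partial_\zeta)^2U\Big]\,.
\label{FU}
\ee

Now take modes $u_i=\hat P_{\ell_i}(x)H_i(\bn)$, with symbols $f_i$ and total degree $N=\sum\ell_i$. Define the homogeneous polynomials ${\cal P}=\prod_iH_i$ and ${\cal D}=\nabla H_1\cdot\nabla H_2\prod_{i>2}H_i$. Let ${\cal P}^\circ(x)$ and ${\cal D}^\circ(x)$ be their values for the zonal harmonics $H_i=\hat P_{\ell_i}(\cos\theta)$ at $\cos\theta=x$. On the sphere $\nabla H_1\cdot\nabla H_2=\nabla_SH_1\cdot\nabla_SH_2+\ell_1\ell_2H_1H_2$, and so
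\be
\br{u_1}{u_2}\prod_{i>2}u_i={\cal P}^\circ(x)\,{\cal D}(\bn)-{\cal D}^\circ(x)\,{\cal P}(\bn)\,.
\label{det}
\ee
Since ${\cal D}$ has degree $N-2$, the resonant part of this expression contains only the multipoles $N-2,N-4,\dots$. Let $T_j$ be the symbol of the harmonic of degree $N-2j$ that multiplies $\hat P_{N-2j}(x)$.

In the harmonic decomposition ${\cal P}=\sum_j|X|^{2j}{\cal P}_j$, one has $\nabla^2{\cal P}=2(2N-1){\cal P}_1$ and $\nabla^4{\cal P}=8(2N-3)(2N-5){\cal P}_2$ on the null cone, and similarly for ${\cal D}$. Equation~\eqref{det} then gives
\begin{align}
T_1&=\frac{d_{\ell_1\ell_2}\prod_if_i}{2N-1}\sum_{i<j}d_{\ell_i\ell_j}\,(A_{12}-A_{ij})\,,\qquad A_{ij}\equiv\frac{(f_i,f_j)}{d_{\ell_i\ell_j}f_if_j}\,,\label{T1}\\
T_2&=\frac{(\nabla^4{\cal P})^\circ\,\nabla^2{\cal D}-(\nabla^2{\cal D})^\circ\,\nabla^4{\cal P}}{16(2N-3)(2N-5)^2}\,.\label{T2}
\end{align}
In Eq.~\eqref{T2} all polynomials stand for their symbols, and a circle denotes the value for zonal harmonics at $\zeta=1$. Every $T_j$ vanishes when all the $H_i$ are zonal, because Eq.~\eqref{det} is then antisymmetric in $x$ and $\cos\theta$.

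From now on $f_k$ and $g_k$ denote the symbols of the multipoles $p-k$ of $u$ and $q-k$ of $v$. We call $k$ the {\it depth}, and we put $N=np+2q$. The multipole $N-J$ of $\Pi(u^n\br vv)$ is the sum of the terms $T_j$, with $j\ge1$, whose factors have total depth $J-2j$.

\subsection{The leading multipoles}

Assume that both conditions~\eqref{Cn} hold for some $n\ge1$. For $J=2$ only $f_0$ and $g_0$ contribute, and Eq.~\eqref{T1} gives
\begin{align}
\tbinom n2d_{pp}(A_{vv}-A_{uu})+2n\,d_{pq}(A_{vv}-A_{uv})&=0\,,\nonumber\\
\tbinom n2d_{qq}(A_{uu}-A_{vv})+2n\,d_{pq}(A_{uu}-A_{uv})&=0\,.
\end{align}
Subtracting these equations shows that $A_{uu}=A_{vv}$.

Orient the sphere so that $\zeta=\infty$ is a root of neither symbol. By Eq.~\eqref{FU}, at a root of $f_0$ of multiplicity $ps$ the function $A_{uu}$ has a double pole with coefficient $s(2-s)$. The same holds for $A_{vv}$ at a root of $g_0$ of multiplicity $qs$. Reality gives $0\le s\le1$, and $s(2-s)$ is injective on this interval. The two symbols therefore have the same roots with the same values of $s$. After rescaling $u$ and $v$ by complex constants, which preserves~\eqref{Cn},
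\be
f_0=F^p\,,\qquad g_0=F^q\,,\qquad F=\prod_i(\zeta-\zeta_i)^{s_i}\,,\qquad 0<s_i\le1\,,\quad\sum_is_i=2\,.
\ee
As $f_0$ and $g_0$ are independent, $p<q$. There are two cases. If some $s_i=1$, there is a single antipodal pair of roots, and a rotation sets $F=\zeta$. Otherwise all $s_i<1$, and the pair is exceptional.

\subsection{The lower multipoles}

For $0<k<q$ define
\be
{\cal X}_k=e_{p-k}(F\partial_\zeta)^2\frac{f_k}{F^{p-k}}\,,\qquad
{\cal Y}_k=e_{q-k}(F\partial_\zeta)^2\frac{g_k}{F^{q-k}}\,,
\ee
with ${\cal X}_k=0$ if $k\ge p$. Consider the terms of $u^n\br vv$ in which one factor has depth $k$ and all others have depth zero, and insert Eq.~\eqref{FU} in Eq.~\eqref{T1}. The pieces proportional to $F'^2-2FF''$ cancel. Apart from a common factor $F^{N-k-2}/(2N-2k-1)$, the $n$ terms containing $f_k$ give $n\,d_{qq}(N-p){\cal X}_k$. The two terms containing $g_k$ give
\be
2\Big[(np+q)\,d_{q-k,q}-q\Big(\tbinom n2d_{pp}+n\,d_{pq}+n\,d_{p,q-k}+d_{q-k,q}\Big)\Big]{\cal Y}_k\,.
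\ee
With $\delta=q-p$, the total simplifies to
\be
\frac{nq(N-p)}{2N-2k-1}\,F^{N-k-2}\left[q\,e_q{\cal X}_k-\Big(1-\frac{2k\delta}{\alpha}\Big)p\,e_p{\cal Y}_k\right],\qquad \alpha=(2q-1)\big((n-1)p+2q\big)\,.
\label{depthk}
\ee
Suppose that these are the only contributions with $J=k+2$, and likewise with $u$ and $v$ exchanged. The two conditions~\eqref{Cn} then read
\be
q\,e_q{\cal X}_k=\Big(1-\frac{2k\delta}\alpha\Big)p\,e_p{\cal Y}_k\,,\qquad
p\,e_p{\cal Y}_k=\Big(1+\frac{2k\delta}\beta\Big)q\,e_q{\cal X}_k\,,
\label{system}
\ee
where $\beta=(2p-1)((n-1)q+2p)$. Because
\be
(\alpha-2k\delta)(\beta+2k\delta)-\alpha\beta=2k\delta^2\,(n+4p+4q-3-2k)>0\,,
\ee
the only solution is ${\cal X}_k={\cal Y}_k=0$.

Take the case $F=\zeta$, and assume that all multipoles of depth less than $k$ are zonal. Every other term with $J=k+2$ then has only zonal factors and vanishes, so Eq.~\eqref{system} applies. A Laurent polynomial annihilated by $(\zeta\partial_\zeta)^2$ is constant, hence $f_k\propto\zeta^{p-k}$ and $g_k\propto\zeta^{q-k}$. By induction $u$ and $v$ are axisymmetric about the same axis, contrary to the hypothesis. This proves Proposition~\ref{prop:rigid} for non-exceptional pairs.

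\subsection{Exceptional pairs}

Now let all $s_i<1$, so that $2\le p<q$, and suppose that~\eqref{Cn} holds for infinitely many $n$.

For $k=1$ no other terms have $J=3$, so Eq.~\eqref{system} applies. Thus $U=f_1/F^{p-1}$ obeys $U'={\rm const}/F$. Since $s_i<1$, $U$ is bounded near every root. It is also bounded at infinity, because $f_1$ has degree at most $2p-2$. The rational function $U^p$ is therefore constant. If the constant were not zero, $F^{p-1}$ and $F^p$ would both be polynomials and the $s_i$ would be integers. Hence $f_1=0$, and in the same way $g_1=0$.

For $J=4$ there remain the terms~\eqref{depthk} with $k=2$, whose coefficients are ${\cal O}(n)$, and the term $T_2$ built from $f_0$ and $g_0$. Dividing by $F^N$,
\be
\frac{T_2}{F^N}={\cal O}(n)\,\frac{{\cal X}_2}{F^4}+{\cal O}(n)\,\frac{{\cal Y}_2}{F^4}\,.
\label{balance}
\ee
The functions ${\cal X}_2/F^4$ and ${\cal Y}_2/F^4$ are rational and independent of $n$. We will show that a Laurent coefficient of the left-hand side grows as $n^2$.

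On the spanning harmonics used below Eq.~\eqref{transv}, $T_2$ is the product of the symbols times a homogeneous quartic in the quantities $(\zeta-\zeta_i)^{-1}$. Since every factor has degree at least two, $T_2$ is therefore a multilinear differential expression in the symbols, with constant coefficients and exactly four derivatives. For symbols $\zeta^{\mu_i}$ it equals $E(\mu)\,\zeta^{\sum\mu_i-4}$, where $E$ is a polynomial of degree at most four. At a root of $F$ with exponent $s$, the coefficient of the fourth-order pole of $T_2/F^N$ is $E_n(s)\equiv E(\mu_i=\ell_is)$.

The reflection $X_1\to-X_1$ sends a symbol $f(\zeta)$ of degree $\ell$ to $\zeta^{2\ell}f(1/\zeta)$. Covariance under it gives $E(\mu_i)=E(2\ell_i-\mu_i)$ for all integers $0\le\mu_i\le2\ell_i$. Each variable takes at least five values, so this is a polynomial identity, and $E_n(s)=E_n(2-s)$. Moreover $E_n(0)=0$, since the symbols are then constant, and $E_n(1)=0$, since they are then zonal. It follows that
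\be
E_n(s)=C_n\,s\,(s-2)(s-1)^2\,,\qquad C_n=-\tfrac12E_n'(0)\,.
\ee

To first order in $s$, only terms with all four derivatives on one symbol contribute, and $(\zeta^{\ell s})''''=-6\ell s\,\zeta^{-4}+{\cal O}(s^2)$. The coefficients of these terms are found by taking all other factors to be powers of $W$. For a harmonic $H$ of degree $\ell$ and symbol $f$,
\be
\nabla^2(W^\sigma H)=2\sigma W^{\sigma-1}\,\nabla W\cdot\nabla H\,,
\ee
and $\nabla W\cdot\nabla H$ is a harmonic of degree $\ell-1$ with symbol $-e_\ell f''$. Each factor thus contributes $4(N-\ell)(N-\ell-1)e_\ell e_{\ell-1}f''''$ to $\nabla^4{\cal P}$. Each of the two differentiated factors contributes $2q(N-q-1)e_qe_{q-1}f''''$ to $\nabla^2{\cal D}$. With $\kappa_\ell=\ell\,e_\ell e_{\ell-1}$, Eq.~\eqref{T2} gives
\begin{align}
C_n=\frac{3}{4(2N-3)(2N-5)^2}\Big\{&(\nabla^4{\cal P})^\circ\,q(N-q-1)\kappa_q\nonumber\\
&-(\nabla^2{\cal D})^\circ\big[n(N-p)(N-p-1)\kappa_p+2(N-q)(N-q-1)\kappa_q\big]\Big\}\,.
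\end{align}
At large $n$ the zonal values are dominated by the terms in which the derivatives in the Laplacians act on distinct factors of degree $p$:
\be
(\nabla^4{\cal P})^\circ=n^4d_{pp}^2+{\cal O}(n^3)\,,\qquad (\nabla^2{\cal D})^\circ=n^2d_{pp}d_{qq}+{\cal O}(n)\,.
\ee
Using $\ell\kappa_\ell=d_{\ell\ell}/(2\ell-3)$, we arrive at
\be
C_n=\frac{3\,d_{pp}^2\,d_{qq}}{32\,p^2}\left(\frac1{2q-3}-\frac1{2p-3}\right)n^2+{\cal O}(n)\,.
\ee
Since $p\neq q$ and $0<s<1$, $E_n(s)$ grows as $n^2$. Equation~\eqref{balance} requires it to be ${\cal O}(n)$ along an infinite sequence. This contradiction completes the proof.

\end{document}
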